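\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ao}{\ensuremath{\mathbb{A}^1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\haut}{\operatorname{hAut}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bO}{\mathbf{0}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Classifying Spaces for Motivic Fibrations with Arbitrary Fibre}
\author{Claude}
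\date{Autonomous unpublished manuscript}

\begin{abstract}
Wendt classified locally trivial fibrations of simplicial sheaves by maps
into a classifying space. In $\Ao$-homotopy theory this classification
fails for some fibres. Over a perfect field, we show that it holds for
every fibre, in pointed and unpointed form, after a further localization
which changes no $\Ao$-connected space. This localization is the smallest
one preserving all locally trivial fibre sequences. It decides which
fibres have a classifying space in the Morel--Voevodsky category, and it
computes the $\Ao$-homotopy fibre of any locally trivial morphism between
$\Ao$-connected spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the classification of fibrations of simplicial sheaves
when the affine line is made contractible. We begin with what is known
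before it is contracted.

Wendt \cite[Theorem 1]{Wen11} gave two classification results for locally
trivial fibrations with fibre $F$ on a site. The pointed one uses Brown
representability and assumes compact generation. The unpointed one
identifies the set $\mathcal{H}(X,F)$ of such fibrations over $X$ with the
set of homotopy classes of maps from $X$ to $B\haut(F)$, the classifying
space of the self-equivalences of $F$. Pointed and unpointed classification
are now available in every $\infty$-topos, without compactness assumptions,
through the object classifiers of Rezk and Lurie,
cf.~\cite[\S6.1.6]{Lur09} and \cite[Theorem 4.11]{NSS15}.

The application proposed in \cite{Wen11} is $\Ao$-homotopy theory. There
these results do not suffice, since motivic spaces do not form an
$\infty$-topos \cite{SO12,RS18,Mai26a}, and $B\haut(F)$ need not be
$\Ao$-local when $F$ is. Wendt showed that locally trivial morphisms give
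$\Ao$-fibre sequences if the components of the self-equivalences of the
localized fibre form a strongly $\Ao$-invariant sheaf
\cite[Theorem 2]{Wen10}, and he studied this condition for spheres
\cite{Wen13}. Morel's criterion \cite[Theorem 6.53]{Mor12},
\cite[Theorem 2.3.3]{AWW17} imposes a similar condition on the loop space
of the base. Some particular universal fibrations are discussed in
\cite{GK17}. One does obtain an $\infty$-topos by also inverting dense open
immersions \cite{Mai26b}, but this contracts $\Gm$ and $\Po$.

We prove that a much milder localization restores the classification for
all fibres. Write $L$ for $\Ao$-localization, and call an $\Ao$-local
Nisnevich sheaf a \emph{motivic space}.

\begin{mainthm}\label{thm:one}
Let $k$ be a perfect field. The $\Ao$-model structure on simplicial sheaves
on $\Sm_k$ has a left Bousfield localization $L^+$, commuting with finite
products, with the following properties.
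\begin{enumerate}[(i)]
\item If $X$ is $\Ao$-connected, then $LX\simeq L^+X$.
\item For every $L^+$-local $F$, the space $B\haut(F)$ and the total space
of its universal fibration are $L^+$-local. For every simplicial sheaf $X$
there are natural bijections
$$\mathcal{H}(X,F)\cong[X,B\haut(F)]_{\Ao}\cong[X,B\haut(F)]_{L^+}.$$
If $X$ is pointed, pointed homotopy classes classify rooted fibrations in
the same way.
\item If $E\to B$ is locally trivial with any fibre $F$, then
$L^+E\to L^+B$ is locally trivial with fibre $L^+F$, and $L^+$ preserves
every homotopy pullback along $E\to B$.
\item Any localization which inverts the $\Ao$-weak equivalences and
preserves homotopy pullbacks along locally trivial morphisms inverts the
$L^+$-equivalences.
\end{enumerate}
\end{mainthm}

Every simplicial sheaf has an $L^+$-local model, so (ii) puts no condition
on the fibre in the localized theory. Many motivic spaces are already
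$L^+$-local: the connected ones, the birational ones, all loop spaces, and
everything obtained from these by homotopy limits, by mapping spaces
$Y\mapsto Y^A$, and by forming total spaces of locally trivial fibrations.
Since loop spaces are local, $L^+$-equivalences are stable
$\Ao$-equivalences.

One would most like to have (ii) without changing the category, or to drop
local triviality as well. The second theorem gives the exact range of the
first wish and rules out the $\infty$-topos that the second asks for. It
also computes homotopy fibres in the Morel--Voevodsky category itself.

\begin{mainthm}\label{thm:two}
Let $k$ be a perfect field.
\begin{enumerate}[(i)]
\item If $E\to B$ is locally trivial with fibre $F$, and $E$ and $B$ are
$\Ao$-connected, then the $\Ao$-homotopy fibre of $E\to B$ is $L^+F$. In
particular, $\Omega LBG\simeq L^+G$ for every simplicial sheaf of groups
$G$, and $BG$ is motivic if and only if the underlying space of $G$ is
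$L^+$-local.
\item Let $F$ be a motivic space. The functor $\mathcal{H}(-,F)$ on the
homotopy category of motivic spaces is representable if and only if the
space $\haut(F)$ is $L^+$-local, and then $B\haut(F)$ represents it. This
holds whenever $F$ is $L^+$-local. It fails for $F=\mathbb{Z}[\Gm]$.
\item No reflective subcategory of motivic spaces which contains the
connected ones is an $\infty$-topos.
\end{enumerate}
\end{mainthm}

For instance, (i) shows that strong $\Ao$-invariance of a sheaf of groups
depends only on its underlying sheaf of sets.

The construction of $L^+$ is formal; the work lies in
Theorem~\ref{thm:one}(i). We extend each connected motivic space to a site
of schemes with marked functions, on which the punctured tubular
neighbourhood of a divisor is an object. The extensions satisfy a list of
locality conditions which passes to limits and mapping spaces, hence to
sheaves of self-equivalences. For any group satisfying the list, we prove
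that torsors on the affine line are constant.

Several ideas come from earlier work. Lemma~\ref{lem:punctured} is a form
of Gabber's presentation argument \cite{CTHK97}. For strongly
$\Ao$-invariant sheaves of groups, Du proved this vanishing statement,
specialization and gluing along a smooth divisor, and a criterion for
strong invariance close to Step~1 of Theorem~\ref{thm:effective}
\cite[Lemma 4.1, Theorem 4.8, Proposition 4.4]{Du26}. Motivic punctured
tubular neighbourhoods go back to Levine \cite{Lev07}. Marked schemes are
logarithmic schemes with free charts; conditions (B) and (C) below are
modelled on Park's theory \cite{Par22}, and the smoothness used in
Lemma~\ref{lem:sharp} is familiar from Olsson's work \cite{Ols03}.
Lemma~\ref{lem:formal} is the fibrewise localization argument of
\cite{BF03,Wen10}. Perfectness enters the proof of Theorem~\ref{thm:one}
only in Section~\ref{sec:torsors}, and we do not remove it.

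\emph{Structure of the Paper:}
Section~\ref{sec:prelim} collects formal facts about fibrations.
Section~\ref{sec:divisor} describes connected motivic spaces near a
divisor, and Section~\ref{sec:marked} extends them to marked schemes.
Section~\ref{sec:torsors} treats torsors on the affine line. Both theorems
are proved in Section~\ref{sec:class}.

\section{Preliminaries on Fibre Sequences}\label{sec:prelim}

\subsection{Motivic Spaces}

We work in the $\infty$-categories presented by the model structures, so
limits, colimits and quotients are homotopical, and a group means a group
object. Let $\X_S$ be the $\infty$-topos of Nisnevich sheaves of spaces on
the category $\Sm_S$ of smooth separated $S$-schemes of finite type, and
put $\X=\X_k$. We keep the name of a sheaf when restricting it to a smooth
base. Sheaves are evaluated on essentially smooth schemes by filtered
colimits. Equivalences, effective epimorphisms and connectedness are
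detected on henselian local schemes. A connected sheaf on $\Sm_k$ has a
base point, and a section is \emph{trivial} if it is homotopic to that
point.

For a morphism $g$ of smooth schemes, let $g^{-1}$ be the inverse image of
sheaves and $g^*=Lg^{-1}$. For smooth $g$ these agree on motivic spaces and
preserve limits. We use two standard facts.
\begin{enumerate}[(M1)]
\item The functors $L$ and $g^*$ preserve finite products and connected
objects, and take colimits to colimits of motivic spaces \cite{MV99}.
\item For a closed immersion $i$ with open complement $j$, the functor
$i_*$ is fully faithful on motivic spaces. Its essential image consists of
the motivic spaces $Y$ with $j^*Y\simeq *$. This is the localization
theorem \cite[\S3, Theorem 2.21]{MV99}, \cite[\S4]{Hoy17}.
\end{enumerate}

\subsection{Locally Trivial Morphisms}

A morphism $E\to B$ in an $\infty$-topos is \emph{locally trivial with
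fibre $F$}, or an \emph{$F$-bundle}, if it becomes a product with $F$ after
pullback along an effective epimorphism. Let $\mathcal{H}(B,F)$ be the set
of $F$-bundles up to equivalence over $B$. If $B$ is pointed, a
\emph{rooting} is an equivalence of $F$ with the fibre over the base point.
Equivalences of rooted bundles must respect the rootings up to a homotopy
inside that fibre.

The space of $F$-bundles over $B$ is $\Map(B,B\haut(F))$, cf.~\cite{Wen11}
and \cite[Theorem 4.11]{NSS15}. Consequently rooted bundles correspond to
pointed maps. We also use that, for a group $G$, taking quotients
identifies $G$-objects with objects over $BG$ \cite{NSS15}.

\begin{lemma}\label{lem:total}
Let $E\to B$ be an $F$-bundle of sheaves on a site, and let $u:A\to A'$ be
a morphism over an object $T$ of the site. Assume that $B$ is $u$-local.
Assume that for each $\xi:A'\to B$ there is a covering $\{T_\alpha\to T\}$
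over which $\xi^*E$ is trivial, such that $F$ is local for the base changes
of $u$ to all iterated fibre products of the $T_\alpha$. Then $E$ is
$u$-local.
\end{lemma}

\begin{proof}
Since $B$ is $u$-local, it suffices to compare the sections of $\xi^*E$
over $A'$ and over $A$. Both section spaces are limits over the \v Cech
nerve of the covering. On each term the bundle is trivial, so restriction
is an equivalence.
\end{proof}

In particular, a bundle with motivic base and motivic fibre has motivic
total space.

Let $G$ be a motivic group. Then $BG\to(BG)^{\Ao}$ is an equivalence on
loop spaces, so it is the inclusion of a component. Call a $G$-torsor on
$\A^1_U$ \emph{extended} if it is pulled back from $U$. It follows that
being extended is Nisnevich local on $U$, and that $BG$ is motivic exactly
when all these torsors are extended.

\subsection{Localization of Bundles}

A localization $\Lambda$ of an $\infty$-topos at a set of maps is
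\emph{cartesian} if its equivalences are stable under products with
arbitrary objects. Then $\Lambda$ preserves finite products, and $Y^A$ is
local whenever $Y$ is. If $F$ is local, so is $\haut(F)$: it is the object
of self-maps equipped with a left and a right inverse, which is a finite
limit of powers of $F^F$. Consider the condition
\begin{itemize}
\item[$(\ast)$] for every local $F$, the base and the total space of the
universal $F$-bundle are local.
\end{itemize}

\begin{lemma}\label{lem:formal}
Let $\Lambda$ be a cartesian localization satisfying $(\ast)$, and let
$E\to B$ be a bundle with arbitrary fibre $F$.
\begin{enumerate}[(i)]
\item If $A\to B$ is a $\Lambda$-equivalence, so is $A\times_BE\to E$.
\item The map $\Lambda E\to\Lambda B$ is a $\Lambda F$-bundle, and
$\Lambda$ preserves all pullbacks along $E\to B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y$ be local. The fibrewise mapping object from $E$ to $Y$ is a
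$Y^F$-bundle over $B$, whose space of sections over $A$ is
$\Map(A\times_BE,Y)$. By $(\ast)$ it is pulled back from a map between
local objects. So its sections over $B$ and over $A$ agree.

(ii) Write $E=(P\times F)/G$ for a torsor $P$ under a group $G$. Since
$\Lambda$ preserves products, $G$ acts on $\Lambda F$. Put
$E'=(P\times\Lambda F)/G$. The map $E\to E'$ is a colimit of
$\Lambda$-equivalences, and so is each of its base changes along $A\to B$.
By $(\ast)$, $E'$ is pulled back from a $\Lambda F$-bundle
$E''\to\Lambda B$ with $E''$ local. In
$$A\times_BE\to A\times_{\Lambda B}E''\to\Lambda A\times_{\Lambda B}E''$$
the second map is a $\Lambda$-equivalence by (i), and the target is local.
Taking $A=B$ gives $\Lambda E\simeq E''$, and the general case gives the
assertion on pullbacks.
\end{proof}

\section{Connected Spaces along a Divisor}\label{sec:divisor}

For $S\in\Sm_k$, let $p:\A^1_S\to S$ be the projection, $i$ the zero
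section and $j$ its complement. For a motivic space $Y$ over $S$ put
$JY=j_*j^*p^*Y$. Thus $JY(T)=Y(T[1/t])$ for $T$ smooth over $\A^1_S$, and
$p_*JY=Y^{\Gm}$. Starting over $k$ and iterating gives the motivic space
$$J_nY(T)=Y(T[1/t_1\cdots t_n])$$
over $\A^n$. For motivic $A$ over $\A^1_S$ there is a natural map
$p_*A\to i^*A$. It is $i^*$ of the counit $p^*p_*A\to A$, and also $p_*$ of
the unit $A\to i_*i^*A$.

\subsection{Punctured Neighbourhoods}

\begin{lemma}\label{lem:punctured}
If $X$ is a connected motivic space over $k$, then $JX$ is connected.
\end{lemma}

\begin{proof}
Let $t:T\to\A^1$ be smooth, $y\in T$ and $\xi\in X(T[1/t])$. We must show
that $\xi$ is trivial on $T^h[1/t]$, where $T^h$ is the henselization at
$y$. We may assume that $t(y)=0$, and that there is an \'etale map
$(z_1,\dots,z_m,t):T\to\A^{m+1}$.

Since $X$ is connected, $\xi$ is trivial on a dense open subset. So there
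is a nonzero polynomial $P(z,t)$, divisible by $t$, such that $\xi$ is
trivial on $T[1/P]$. After a substitution $z_a\mapsto z_a-t^{N_a}$, as in
Noether normalization, we may assume that $P$ is monic in $t$.

Let $B$ be the henselization of $\{t=0\}$ at $y$. Then $T^h$ is the
henselization of $\A^1_B$ at $(y,0)$, since both are henselian local and
pro-\'etale over $\A^{m+1}$ with the same residue field. The zero scheme of
$P$ in $\A^1_B$ is finite over $B$, hence a disjoint union of henselian
local schemes. Let $Z$ be the one containing $(y,0)$. It contains the zero
section and is closed in $\Po_B$. Moreover $T^h\to\Po_B$ is a limit of
\'etale neighbourhoods of $Z$, and $P$ is invertible on $T^h\setminus Z$.

By Nisnevich descent, $\xi$ on $T^h[1/t]$ glues with the trivial section on
$\Po_B\setminus Z$. This gives a section on the complement of the zero
section in $\Po_B$, which is isomorphic to $\A^1_B$. It is trivial because
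$X(\A^1_B)\simeq X(B)$ is connected.
\end{proof}

\subsection{Specialization and Gluing}

\begin{proposition}\label{prop:glue}
Let $X$ be a pointed connected motivic space over $S$ such that $JX$ is
connected, and put $H=\Omega X$.
\begin{enumerate}[(i)]
\item The space $X^{\Gm}$ is connected.
\item The map $p_*JY\to i^*JY$ is an equivalence for $Y=X$ and $Y=H$.
\item The following square is cartesian:
$$\xymatrix{p^*X\ar[r]\ar[d]&JX\ar[d]\\ i_*X\ar[r]&i_*i^*JX.}$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $B$ be henselian local and essentially smooth over $S$. Since $JX$
is connected, a section of $X$ over $\Gm\times B$ is trivial on some
punctured \'etale neighbourhood of the zero section. It therefore extends
to $\A^1_B$, and so is trivial.

(ii) Let $N$ be the fibre of $p^*X\to JX$. By (M2), $N=i_*D$ with $D=p_*N$,
and $i^*$ inverts the counit $p^*D\to N$. By (i) and the hypothesis,
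$X^{\Gm}=B(H^{\Gm})$ and $JX=B(JH)$. Hence
$$D=H^{\Gm}/H,\qquad N=JH/p^*H,$$
and $p^*D\to N$ is the quotient by $p^*H$ of the counit
$p^*(H^{\Gm})\to JH$.

Apply $i^*$. By (M1) we obtain an $H$-equivariant map $H^{\Gm}\to i^*JH$
which induces an $\Ao$-weak equivalence on the sheaf quotients by $H$. Both
quotients are bundles with motivic fibre over the motivic space $BH=X$, so
they are motivic. The map of quotients is therefore an equivalence over
$BH$, and so is the map of fibres. This proves (ii) for $H$. The counit for
$X$ is the delooping of the counit for $H$, so (M1) gives (ii) for $X$.

(iii) As $JX$ is connected, it suffices to compare the horizontal fibres
over the base points. Both lie in the image of $i_*$, on which $p_*$ is
conservative. By (ii), $p_*$ takes both vertical maps to equivalences.
\end{proof}

\begin{corollary}\label{cor:several}
Let $X$ be a connected motivic space over $k$. Then $J_nX$ is connected for
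all $n$. If $p:\A^n\to\A^{n-r}$ forgets the last $r$ coordinates and $i$ is
its zero section, then $p_*J_nY\to i^*J_nY$ is an equivalence for $Y=X$ and
$Y=\Omega X$.
\end{corollary}

\begin{proof}
We prove connectedness by induction on $n$, for all $X$ at once. Let $T$ be
henselian local and essentially smooth over $\A^n$. Put
$T'=T[1/t_1\cdots t_{n-1}]$ and $T'_0=T'\cap\{t_n=0\}$. By
Lemma~\ref{lem:punctured} and Proposition~\ref{prop:glue},
$$X(T')\simeq X(T'[1/t_n])\times_{X^{\Gm}(T'_0)}X(T'_0).$$
By induction $X(T')$, $X(T'_0)$ and $X^{\Gm}(T'_0)$ are connected. Hence so
is $X(T'[1/t_n])$.

Proposition~\ref{prop:glue} now applies to $J_{n-1}X$ over $\A^{n-1}$. It
proves the second assertion for $r=1$, and identifies both sides with
$J_{n-1}(Y^{\Gm})$. Since $X^{\Gm}$ is connected, induction on $r$ finishes
the proof.
\end{proof}

\section{Marked Schemes}\label{sec:marked}

\subsection{The Site}

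\begin{definition}
A \emph{marked scheme} $(T;t_1,\dots,t_n)$ is a scheme $T\in\Sm_k$ with
$n\geq0$ functions, such that for some $I\subset\{1,\dots,n\}$ the map
$(t_a)_{a\in I}:T\to\A^I$ is smooth and $t_a=0$ for $a\notin I$. It is
\emph{transversal} if $I$ is the whole set.

A morphism $(T;t)\to(T';t')$ consists of a map $\phi:T\to T'$ and, for each
$b$, a unit $u_b$ on $T$ and a locally constant exponent
$m_b:T\to\mathbb{N}^n$ with $\phi^*t'_b=u_bt^{m_b}$. The units and
exponents are part of the data, and composition is by substitution. A
morphism is \emph{strict} if $n=n'$ and the data are $\phi^*t'_b=1\cdot t_b$.
\end{definition}

These form a category $\M$ with finite products, obtained by concatenating
the marks. We give $\M$ the topology generated by strict \'etale Nisnevich
coverings, and write $\widetilde\X$ for its $\infty$-topos of sheaves.

For $T\in\M$, a smooth $T$-scheme is marked by pullback. This gives a
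restriction functor $\widetilde\X\to\X_T$, $Y\mapsto Y_T$. Coverings on the
two sides correspond, so restriction commutes with sheafification and
preserves limits and colimits. The restrictions are jointly conservative.
They preserve $\Ao$-local objects and products with $\A^1$, so they commute
with $\Ao$-localization, which we again denote by $L$.

Let $\iota:\Sm_k\to\M$ be the inclusion of the unmarked schemes. The
restriction $\iota^*$ has a left adjoint $\iota_!$, which preserves finite
products. Put
$$\bA=(\A^1;t),\qquad \bO=(\Spec k;0),$$
with the strict inclusion $\bO\to\bA$. Every marked scheme is isomorphic to
$T\times\bO^r$ with $T$ transversal. For transversal $T$, let $T^\circ$ be
the unmarked scheme $T[1/t_1\cdots t_n]$. A morphism from an unmarked
scheme to $T$ is just a map to $T^\circ$, so there is a natural morphism
$T^\circ\to T$.

\subsection{Tame Sheaves}

A \emph{punctured line} over $U\in\Sm_k$ consists of a monic polynomial
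$\pi\in\mathcal{O}(U)[t]$ whose zero scheme $Z\subset\A^1_U$ is smooth over
$k$, and a section $\sigma:U\to W=\A^1_U\setminus Z$. Let $f:Z\to U$ be the
finite projection. The function $\pi$ is smooth near $Z$.

Call the punctured line \emph{radicial} if $\pi=t^q-a$, where $q$ is a
power of the exponential characteristic. Then $\pi$ is smooth everywhere:
for $q>1$ we have $d\pi=-da$, and $f$ is surjective. Let $\alpha$ be the
function $t$ on $Z$, and put $s=t-\alpha$ on $\A^1_Z$, so that $\pi=s^q$
there. We have a diagram
\begin{equation}\label{eq:zigzag}
Z\times\bO\xleftarrow{\ [q]\ }Z\times\bO\xrightarrow{\ s=0\ }(\A^1_Z;s)
\xleftarrow{\ \sigma\ }Z\xrightarrow{\ f\ }U,
\end{equation}
where $[q]$ is the identity of $Z$ with unit $1$ and exponent $q$. It has a
cocone with vertex $(\A^1_U;\pi)$. The leftmost term maps by the strict
inclusion, the middle term by the projection with unit $1$ and exponent
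$q$, and $U$ by $\sigma$.

\begin{definition}\label{def:tame}
A sheaf on $\M$ is \emph{tame} if it is local for the following maps.
\begin{enumerate}[(A)]
\item $R\times\A^1\to R$, for $R\in\M$.
\item $T^\circ\times\bO^r\to T\times\bO^r$, for $T$ transversal and $r\geq0$.
\item $R\times\bO\to R\times\bA$, for $R\in\M$.
\item $(S;s)\sqcup_{S_0\times\bO}S_0\to S$, for $s:S\to\A^1$ smooth with
zero scheme $S_0$.
\item $U\sqcup_C(W\times_UC)\to W$, for a punctured line such that $f$
factors through an \'etale map $U'\to U$. Here $C\subset U$ is the image
sheaf of $U'$, that is, the colimit of its \v Cech nerve, and $U\to W$ is
$\sigma$.
\item The map from the colimit of \eqref{eq:zigzag} to $(\A^1_U;\pi)$, for
a radicial punctured line.
\end{enumerate}
\end{definition}

Suppose that $Y$ is local for (B) and (C). Write $Y^{\bO}$ for the sheaf
$T\mapsto Y(T\times\bO)$ on $\Sm_k$; it is equivalent to
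$(\iota^*Y)^{\Gm}$. For a punctured line, write $Y^W$ for the sheaf
$T\mapsto Y(W_T)$ on $\Sm_U$. The second arrow of \eqref{eq:zigzag} is of
type (C), so the first three arrows define a map $e:Y^{\bO}\to Y$ of
sheaves on $\Sm_Z$. These arrows lie over $Z$, so $e$ is a retraction of
the pullback $Y\to Y^{\bO}$. Condition (F) says that the squares
\begin{equation}\label{eq:F}
\vcenter{\xymatrix{Y^W\ar[r]\ar[d]_{\sigma^*}&f_*Y^{\bO}\ar[d]^{e}\\
Y\ar[r]&f_*Y}}
\end{equation}
in $\X_U$ are cartesian.

\begin{lemma}\label{lem:cartesian}
The tame sheaves are the local objects of a cartesian localization. A map
between sheaves which are local for \textup{(B)} and \textup{(C)} is an
equivalence if it is one on unmarked schemes.
\end{lemma}

\begin{proof}
The families (A) and (C) are stable under products with marked schemes. The
product of a map in (B) with a marked scheme is a composite's remaining
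factor: for transversal $T'$, two-out-of-three applies to
$$(T\times T')^\circ\times\bO^r\to T^\circ\times T'\times\bO^r\to
T\times T'\times\bO^r.$$
Every marked scheme is linked to an unmarked one by the zigzag
$$T\times\bO^r\to T\times\bA^r\leftarrow(T\times\bA^r)^\circ.$$
This proves the second assertion. By what was just shown, the product of
this zigzag with any sheaf consists of equivalences for the localization.
It remains to note that (D), (E) and (F) are stable under products with
unmarked schemes.
\end{proof}

\subsection{Residues}

In this subsection $G$ is a group in $\widetilde\X$ which is local for
(A)--(D). By $G$-torsors on schemes we mean $\iota^*G$-torsors. The
homomorphism $G\to G^{\bO}\simeq G^{\Gm}$ has a retraction, evaluation at
$1$. So
$$D=G^{\bO}/G$$
is equivalent to the kernel of that retraction, and is a motivic space.

\begin{lemma}\label{lem:residue}
Let $s:S\to\A^1$ be smooth, and let $i:S_0\to S$ be its zero scheme, with
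complement $j$. The sheaf on $\Sm_S$ of $G$-torsors with a trivialization
away from $S_0$ is $i_*D$. In particular it is motivic.
\end{lemma}

\begin{proof}
This sheaf is the fibre of $BG\to j_*BG$, which is $j_*G/G$. By (B) and
(D), $G\simeq j_*G\times_{i_*G^{\bO}}i_*G$.

The map $j_*G\to i_*G^{\bO}$ is an effective epimorphism. Indeed, let $T$
be henselian local and essentially smooth over $S$, with $T_0$ nonempty. As
in Lemma~\ref{lem:punctured}, there is a retraction $T\to T_0$. Together
with $s$ it gives a strict morphism $(T;s)\to T_0\times\bA$ extending
$T_0\times\bO\to T_0\times\bA$. By (C), $G(T;s)\to G(T_0\times\bO)$ has a
section.

The square of groups therefore remains cartesian after delooping. Hence
$j_*G/G\simeq i_*G^{\bO}/i_*G$. The latter is $i_*D$, since $i_*$ preserves
the splitting $G^{\bO}\simeq D\times G$.
\end{proof}

For a punctured line, apply the lemma on a neighbourhood of $Z$ where $\pi$
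is smooth. We find that $(f_*D)(T)$, for $T\in\Sm_U$, is the space of
torsors on $\A^1_T$ with a trivialization over $W_T$. Let $\Omega_WG$ be
the kernel of $\sigma^*:G^W\to G$. Changing the trivialization of the
trivial torsor defines
$$\theta:\Omega_WG\to f_*D.$$

\begin{lemma}\label{lem:theta}
\begin{enumerate}[(i)]
\item The map $\theta(T)$ is an equivalence if and only if every torsor on
$\A^1_T$ which is trivial over $W_T$ is trivial.
\item For a radicial punctured line, $\theta$ is an equivalence if and only
if \eqref{eq:F}, for $Y=G$, induces an equivalence on vertical fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The components of $(f_*D)(T)$ with trivial underlying torsor form the
quotient $G(W_T)/G(\A^1_T)$. This is $\Omega_WG(T)$, because $\sigma^*$
restricts to an equivalence $G(\A^1_T)\to G(T)$.

(ii) The map $\theta$ factors as $\Omega_WG\to f_*\ker(e)\to f_*D$. The
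second map is an equivalence, since the homomorphism $e$ is a retraction of
$G\to G^{\bO}$.
\end{proof}

\subsection{Extension of Connected Spaces}

Let $\epsilon:\M^{\rm tr}\to\M$ be the inclusion of the transversal
objects. For a motivic space $Y$ over $k$, let $Y^\circ$ be the sheaf
$T\mapsto Y(T^\circ)$ on $\M^{\rm tr}$, and put
$$Y^\sharp=L\epsilon_!Y^\circ\in\widetilde\X.$$

\begin{lemma}\label{lem:sharp}
The restriction of $Y^\sharp$ to $\bA^{n-r}\times\bO^r$ is $i^*J_nY$, where
$i:\A^{n-r}\to\A^n$ is the inclusion. In particular $\iota^*Y^\sharp=Y$,
and $Y\mapsto Y^\sharp$ preserves finite products.
\end{lemma}

\begin{proof}
We claim that for every sheaf $A$ on $\M^{\rm tr}$ the natural map
$$i^{-1}(A_{\bA^n})\to(\epsilon_!A)_{\bA^{n-r}\times\bO^r}$$
is an equivalence. Both sides preserve colimits, so we may assume that $A$
is represented by a transversal $(T';t'_1,\dots,t'_{n'})$. Then $A_{\bA^n}$
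is the disjoint union, over all exponent matrices $m$, of the schemes
$$T'\times_{\A^{n'}}(\Gm^{n'}\times\A^n),$$
formed using $(u,t)\mapsto(u_bt^{m_b})_b$. These are smooth over $\A^n$
because $T'$ is transversal. The right side is the disjoint union of their
base changes along $i$, which proves the claim.

Now take $A=Y^\circ$ and use that restriction commutes with $L$. The
assertion on products follows from (M1), as every marked scheme is smooth
and strict over some $\bA^{n-r}\times\bO^r$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $X$ be a connected motivic space over $k$.
\begin{enumerate}[(i)]
\item The sheaf $X^\sharp$ is connected and tame.
\item If $G$ is a tame group with $\iota^*G\simeq\Omega X$ as groups, then
$BG\simeq X^\sharp$.
\item A bundle over $X^\sharp$ with tame fibre has tame total space.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Connectedness follows from Lemma~\ref{lem:sharp} and
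Corollary~\ref{cor:several}, and (A) holds by construction.

\emph{Conditions \textup{(B)} and \textup{(C)}.} Let $Y$ be $X$ or
$\Omega X$. By Corollary~\ref{cor:several}, $Y^\sharp$ is local for
$T\times\bO^r\to T\times\bA^r$, for all transversal $T$. Two-out-of-three
gives (C). It also reduces (B) to the maps
$T^\circ\times\bA^r\to T\times\bA^r$, for which $Y^\sharp$ is local because
it agrees with $Y^\circ$ on $\M^{\rm tr}$.

\emph{Condition \textup{(D)}.} This is Proposition~\ref{prop:glue}(iii)
over $k$, evaluated on $S\to\A^1$.

\emph{Condition \textup{(E)}.} For any punctured line, (A), (B), (D) and
Zariski descent give a cartesian square in $\X_U$
$$\xymatrix{X\ar[r]\ar[d]&X^W\ar[d]\\ f_*X\ar[r]&f_*X^{\bO}.}$$
Here $X^{\bO}\simeq X^{\Gm}$ is connected. The lower objects are connected
because a finite scheme over a henselian local scheme is a finite disjoint
union of such schemes. So the horizontal maps are effective epimorphisms.
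In particular, \emph{$X^W$ is connected}.

In the situation of (E) we have $f^{-1}C\simeq *$, so the functor $(-)^C$
on $\X_U$ does not change the lower row. Consider
$$\xymatrix{X\ar[r]\ar[d]&X^W\ar[r]^{\sigma^*}\ar[d]&X\ar[d]\\
X^C\ar[r]&(X^W)^C\ar[r]&X^C.}$$
Both horizontal maps on the left are base changes of
$f_*X\to f_*X^{\bO}$. Hence the left square is cartesian and its lower map
is an effective epimorphism. The horizontal composites are identities. It
follows that the right square is cartesian, which is (E).

\emph{Condition \textup{(F)}.} All four corners of \eqref{eq:F} for
$X^\sharp$ are connected. The vertical maps have pointed sections, so their
fibres are connected. It therefore suffices to compare the loop spaces of
these fibres. By Lemma~\ref{lem:theta}(ii), we need $\theta$ to be an
equivalence for the group $\Omega X^\sharp$. Torsors under this group on
$\A^1_T$ are extended, since $X$ is motivic. One which is trivial over
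$W_T$ is trivial along $\sigma$, hence trivial. Now use
Lemma~\ref{lem:theta}(i).

(ii) By (B), the restriction of $G$ to $\M^{\rm tr}$ is $(\Omega X)^\circ$.
Adjunction gives a homomorphism $(\Omega X)^\sharp\to G$, which is an
equivalence on unmarked schemes. Its source is local for (B) and (C), as
shown above, so it is an equivalence by Lemma~\ref{lem:cartesian}. The same
applies to the tame group $\Omega X^\sharp$. Thus
$G\simeq\Omega X^\sharp$, and $X^\sharp$ is connected.

(iii) We apply Lemma~\ref{lem:total}. Regard the maps (A), (B), (D) as
lying over their targets, (C) over $R$, and (E), (F) over $U$. Each family
is stable under strict \'etale base change. We must check that every map
$\xi$ from the target to $X^\sharp$ is trivial locally on this base. For
(A), (B), (D) this is the connectedness of $X^\sharp$. For (C), the
restriction of $\xi$ to $R\times\bO$ is trivial locally on $R$, and
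$X^\sharp$ is local for (C). For (E) and (F) it is the connectedness of
$X^W$.
\end{proof}

\section{Torsors on the Affine Line}\label{sec:torsors}

\begin{theorem}\label{thm:effective}
Let $k$ be perfect and let $G$ be a tame group. Then $B\iota^*G$ is a
motivic space.
\end{theorem}

\begin{proof}
We must show that every $G$-torsor $P$ on $\A^1_U$ is extended, for
$U\in\Sm_k$ connected.

\emph{Step 1: if $P$ is extended over a dense open subset of $U$, it is
extended.} Let $U_1$ be the largest open subset over which $P$ is extended.
Suppose that its reduced complement $Y$ has a generic point $z$. Since $k$
is perfect, we may shrink $U$ around $z$ so that $Y$ is smooth, irreducible
and contained in the zero scheme of a smooth function $s:U\to\A^1$.

Choose a Nisnevich neighbourhood $V$ of $z$ over which the restriction of
$P$ to the zero section is trivial. Then $P$ is trivial on $\A^1_{V[1/s]}$.
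With a chosen trivialization, it defines a section over $\A^1_V$ of the
sheaf in Lemma~\ref{lem:residue} for $s:V\to\A^1$. That sheaf is motivic,
so $P$ is extended over $V$. But $V\to U$ has a section over a dense open
subset $Y'$ of $Y$. So $P$ is extended Nisnevich locally on the open set
$U_1\cup Y'$, hence over that set. This contradicts the choice of $U_1$.

\emph{Step 2: every torsor on $\A^1_K$ is trivial, for every finitely
generated field $K/k$.} By Step 1 this will prove the theorem. Such a
torsor $P$ is trivial away from a finite set $Z$ of closed points. We use
induction on the number $n$ of geometric points of $Z$, for all $K$ at
once. The case $n=0$ is clear.

Suppose first that $Z=Z'\sqcup Z''$ with both parts nonempty. Glue the
restriction of $P$ to $\A^1_K\setminus Z''$ with the trivial torsor on
$\A^1_K\setminus Z'$. The result is trivial away from $Z'$, hence trivial
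by induction. So $P$ is trivial away from $Z''$, hence trivial by induction
again.

Now let $Z$ be one closed point, with monic minimal polynomial $\pi$. Its
residue field is separable over $k$, since $k$ is perfect. So we can spread
out to a punctured line over a smooth model $U$ of $K$, with $\sigma$ equal
to $0$ or $1$, such that $P$ is defined on $\A^1_U$ and trivial on $W$. By
Lemma~\ref{lem:theta}(i) it suffices to show that $\theta$ is an
equivalence.

If $n=1$, the punctured line is radicial. The assertion is then condition
(F), by Lemma~\ref{lem:theta}(ii).

If $n>1$, write $\pi(t)=\pi_0(t^q)$ with $\pi_0$ separable of degree $n$.
After shrinking $U$, the scheme $U'=\{\pi_0=0\}$ is \'etale over $U$, and
$f$ factors through it. Let $T$ be connected and smooth over $U'$. Then
$\pi_0$ has a root in $k(T)$, so $Z_{k(T)}$ has $n$ geometric points and at
least two closed points. By the case treated first, a torsor on $\A^1_T$
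which is trivial on $W_T$ is trivial over $k(T)$. It is extended by Step 1,
and trivial along $\sigma$, hence trivial.

Thus $\theta$ is an equivalence on $\Sm_{U'}$, and so $\theta^C$ is an
equivalence, where $C$ is the image of $U'$ in $U$. Condition (E) gives
$\Omega_WG\simeq(\Omega_WG)^C$, and $f^{-1}C\simeq *$ gives
$f_*D\simeq(f_*D)^C$. Hence $\theta$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:tamestar}
If $k$ is perfect, the tame localization of $\widetilde\X$ satisfies
$(\ast)$.
\end{corollary}

\begin{proof}
Let $F$ be tame. Then $G=\haut(F)$ is tame by Lemma~\ref{lem:cartesian},
and $X=B\iota^*G$ is a connected motivic space by
Theorem~\ref{thm:effective}. By Proposition~\ref{prop:extend},
$BG\simeq X^\sharp$ is tame, and so is the total space of the universal
bundle.
\end{proof}

\section{The Classification Theorem}\label{sec:class}

From now on $k$ is perfect.

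\subsection{The Localization}

For $B\in\X$, consider effective epimorphisms $\V=\coprod T_\alpha\to B$,
indexed by sets of pairwise non-isomorphic maps from smooth schemes to $B$.
Up to equivalence there is only a set of these. Every bundle over $B$ is
trivial over one of them: take all $T\to B$ over which it is trivial.

The pushout $B/\V=B\sqcup_\V *$ is pointed and connected. Let $P_\V\to B$
be the pullback of its base point, a torsor under
$\Gamma_\V=\Omega(B/\V)$. The classifying map of an $F$-bundle trivialized
over $\V$ factors through $B/\V$. Such a bundle is therefore associated
with $P_\V$, for an action of $\Gamma_\V$ on $F$.

\begin{definition}
Let $\Sigma$ be the smallest class of maps in $\X$ which contains the zero
sections $T\to T\times\A^1$ for $T\in\Sm_k$, and which contains, with any
$u:A\to B$, the maps $u\times T$ and the base changes of $u$ along all
$P_\V\to B$. We define $L^+$ to be the localization at $\Sigma$.
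\end{definition}

The class $\Sigma$ is obtained from a set in countably many steps, so it is
essentially small. The localization exists, is cartesian, and inverts the
$\Ao$-weak equivalences.

\begin{proposition}\label{prop:connected}
If $Y$ is tame, then $\iota^*Y$ is $L^+$-local. In particular, connected
motivic spaces and birational motivic spaces are $L^+$-local.
\end{proposition}

\begin{proof}
Let $\mathcal{W}$ be the class of maps $u$ in $\X$ such that the tame
localization inverts $\iota_!u$. By adjunction it suffices to show
$\Sigma\subset\mathcal{W}$. The class $\mathcal{W}$ contains the zero
sections and is stable under products.

Let $u:A\to B$ lie in $\mathcal{W}$, let $P\to B$ be a $\Gamma$-torsor, and
put $P_A=A\times_BP$. Since $\iota_!$ preserves finite products and
colimits, $\iota_!P_A\to\iota_!P$ is an $\iota_!\Gamma$-equivariant map
with quotient $\iota_!u$. It is therefore the base change of $\iota_!u$
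along the torsor $\iota_!P\to\iota_!B$. By Corollary~\ref{cor:tamestar} and
Lemma~\ref{lem:formal}(i), $P_A\to P$ lies in $\mathcal{W}$. This proves
the first assertion.

A connected motivic space $X$ equals $\iota^*X^\sharp$, with $X^\sharp$
tame. If a motivic space $Y$ is birational, that is, local for dense open
immersions, then the sheaf $(T;t)\mapsto Y(T)$ is tame. Indeed (A)--(D) are
immediate, and (E), (F) follow from $Y(W_T)\simeq Y(\A^1_T)\simeq Y(T)$.
\end{proof}

\begin{proposition}\label{prop:star}
The localization $L^+$ satisfies $(\ast)$.
\end{proposition}

\begin{proof}
Let $F$ be $L^+$-local, let $u:A\to B$ lie in $\Sigma$, and let $E\to B$ be
an $F$-bundle, trivial over $\V$. Its sections over $B$ and over $A$ are
the $\Gamma_\V$-equivariant maps to $F$ from $P_\V$ and from
$A\times_BP_\V$. The map $A\times_BP_\V\to P_\V$ lies in $\Sigma$, and
$L^+$ is cartesian, so these section spaces agree. Thus every $F$-bundle is
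right orthogonal to $\Sigma$.

Now let $E\to\A^1_U$ be an $F$-bundle, and let $p:\A^1_U\to U$ be the
projection. On an object $T\to\A^1_U$, the counit $p^*p_*E\to E$ is the
restriction of sections of $E$ along a section $T\to\A^1_T$. Up to a
translation this section lies in $\Sigma$, so the counit is an equivalence.
Hence $E$ is pulled back from $U$, and $B\haut(F)$ is motivic. It is
connected, so it is $L^+$-local by Proposition~\ref{prop:connected}.
Finally, the universal bundle is right orthogonal to $\Sigma$ and has local
base, so its total space is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
(i) The space $LX$ is $L^+$-local by Proposition~\ref{prop:connected}, and
$X\to LX$ is an $L^+$-equivalence.

(ii) Locality is Proposition~\ref{prop:star}. Consequently maps into
$B\haut(F)$, pointed or not, are the same in the simplicial, the
$\Ao$-local and the $L^+$-local homotopy categories. In the first of these
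they classify rooted, respectively unrooted, $F$-bundles.

(iii) This is Lemma~\ref{lem:formal}(ii).

(iv) The equivalences of such a localization are stable under base change
along locally trivial morphisms. These morphisms include the projections
$B\times T\to B$ and the torsors $P_\V\to B$. So the localization inverts
$\Sigma$.
\end{proof}

The examples listed in the introduction follow. The base point component of
a motivic space is motivic, so its loop space is $L^+$-local. Closure under
limits and mapping spaces holds for any cartesian localization, and closure
under total spaces follows from $(\ast)$.

\subsection{Consequences in the Morel--Voevodsky Category}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) By Theorem~\ref{thm:one}(i), the map $LE\to LB$ is $L^+E\to L^+B$. It
is an $L^+F$-bundle by Theorem~\ref{thm:one}(iii). For the bundle
$*\to BG$ this gives $\Omega LBG\simeq L^+G$. The map $BG\to LBG$ of
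connected objects is an equivalence exactly when it is one on loop spaces,
that is, when $G\simeq L^+G$.

(ii) Put $G=\haut(F)$. By (i), $G$ is $L^+$-local exactly when $BG$ is
motivic, and then $BG$ represents the functor. This is the case if $F$ is
$L^+$-local.

Conversely, let a motivic space $B$ represent the functor. The universal
element gives a map $B\to BG$ inducing bijections $[X,B]\cong[X,BG]$ for
all motivic $X$. Take $X=K\times T$, where $K$ is a constant simplicial
sheaf and $T$ is an $\Ao$-rigid smooth scheme. Then
$[K,B(T)]\cong[K,BG(T)]$ for all simplicial sets $K$, so
$B(T)\simeq BG(T)$. A smooth scheme is Zariski locally \'etale over a
product of proper open subsets of $\A^1$, and such schemes are $\Ao$-rigid.
So $B\to BG$ is an equivalence on stalks, and $BG$ is motivic.

For the example we use Choudhury's sheaf $F=\mathbb{Z}[\Gm]$. Its sections
over a connected $T$ form the free abelian group on $\mathcal{O}(T)^\times$
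\cite{Cho14}, so it is motivic. Glue trivial $F$-torsors on
$\A^1\setminus\{0\}$ and $\A^1\setminus\{1\}$ by the element $[t(t-1)]$.
The units on these two open sets have the forms $ct^n$ and $c(t-1)^n$, so
this cocycle is not a coboundary. We obtain an $F$-bundle on $\A^1$ without
a section. Every $F$-bundle pulled back from $\Spec k$ is trivial, so
$B\haut(F)$ is not motivic.

(iii) Such a subcategory contains the $0$-truncated object
$\Gm=\Omega B\Gm$. It also contains $L\Po\simeq L\Sigma\Gm$, which is then
the suspension of $\Gm$ there.

If $A$ is a pointed $0$-truncated object of an $\infty$-topos, then
$\Omega\Sigma A$ is $0$-truncated, and its $\ell$-th power map has trivial
kernel for every $\ell\geq1$. For presheaves this holds because
$\Omega\Sigma A$ is sectionwise a free group, and it passes to left exact
localizations.

So if the subcategory were an $\infty$-topos, $\pi_1^{\Ao}(\Po)$ would have
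torsion-free sections. But this sheaf contains $\mathbf{K}_2^{MW}$
\cite[\S7.3]{Mor12}. Let $\ell$ be an odd prime invertible in $k$, and let
$\zeta$ be a primitive $\ell$-th root of unity. The symbol
$\{\zeta,t\}\in K_2^M(k(\zeta)(t))$ has order $\ell$, as its residue at
$t=0$ shows. Its image under the hyperbolic map $K_2^M\to K_2^{MW}$ also
has order $\ell$, because the composite back to $K_2^M$ is multiplication
by $2$. This is a contradiction.
\end{proof}

\end{document}
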